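\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{contract}{Contract}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert_\infty}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\Amplify}{\mathsf{Amplify}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Quasipolynomial Bound\\ for $\ell_\infty$ Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soleymani and Farina showed that the fixed point of a $d$-dimensional $\ell_\infty$-contraction with gap $\gamma$ can be located to within $\eps$ in time $\log(1/(\gamma\eps))^{O(\log^2 d)}$. We prove this with one ten-line recursion on sign vectors, and lower the exponent to $O(\log d)$. The proof needs neither their recursion on the dimension nor the expert markets and convex optimization of the later polynomial-time algorithms.
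\end{abstract}

\section{Introduction}

Consider a map $f:[0,1]^d\to[0,1]^d$ that contracts $\ell_\infty$ distances with \emph{gap} $\gamma\in(0,1]$, meaning that
\[
  \norm{f(x)-f(y)}\le(1-\gamma)\norm{x-y}\qquad\text{for all }x,y\in[0,1]^d.
\]
Such a map has exactly one fixed point $x^*$~\cite{Ban22}. A point $x$ is an \emph{$\eps$-near} fixed point if $\norm{x-x^*}\le\eps$, and an \emph{$\eps$-approximate} fixed point if $\norm{f(x)-x}\le\eps$.

Iterating $f$ can take on the order of $1/\gamma$ steps to approach $x^*$. This is too slow for the stochastic games of Shapley~\cite{Sha53} and Condon~\cite{Con92}, which lead to exponentially small gaps. Chen, Li, and Yannakakis~\cite{CLY24} showed that a number of evaluations of $f$ polynomial in $d$ and $\log(1/(\gamma\eps))$ is enough, and Feodorov and Haslebacher~\cite{FH26} obtained a subexponential running time. Soleymani and Farina~\cite{SF26} then reached quasipolynomial time. Polynomial time has since been achieved by a different method, due to OpenAI~\cite{Ope26a} and presented in~\cite{Fea26,LXF26}.

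\paragraph{Result and consequences.}
We give a short, self-contained proof of the main theorem of~\cite{SF26}, with a smaller exponent. Logarithms are in base two. As in~\cite{SF26}, the algorithm knows $\gamma$, and arithmetic operations (including comparisons) have unit cost.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $d\ge2$, $\gamma\in(0,1]$ and $0<\eps\le1/4$, and let $f:[0,1]^d\to[0,1]^d$ be an $\ell_\infty$-contraction with gap $\gamma$. Then the deterministic algorithm $\Solve(f,\eps)$ outputs an $\eps$-near fixed point of $f$ after at most
\[
  \left(\log\frac1{\gamma\eps}\right)^{C\log d}
\]
arithmetic operations and exact evaluations of $f$.
\end{theorem}

Theorem~1 of~\cite{SF26} is this statement with $\log^2 d$ in place of $\log d$. The usual scaling argument covers nonexpansive maps as well.

\begin{corollary}
For $d\ge2$ and $0<\eps\le1/2$, an $\eps$-approximate fixed point of an $\ell_\infty$-nonexpansive map $f:[0,1]^d\to[0,1]^d$ can be found deterministically with $\log(2/\eps)^{O(\log d)}$ operations and evaluations.
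\end{corollary}

\begin{proof}
The map $g=(1-\eps/2)f$ has gap $\eps/2$. An $\eps/4$-near fixed point $x$ of $g$ satisfies $\norm{f(x)-x}\le\norm{f(x)-g(x)}+\norm{g(x)-x}\le\eps/2+\eps/2$.
\end{proof}

\paragraph{What is simpler.}
The proof in~\cite{SF26} nests two recursions. A boosting procedure moves the $2d$ faces of a box independently and tracks two potentials, one for the largest slacks and one for the smallest. It therefore needs initial labels for arbitrary boxes, even degenerate ones. These come from a second recursion, which solves two fixed-point problems of half the dimension and has its own case analysis.

We move a single point instead of a box. The initial labels are then just the signs of $f(x)-x$, so the recursion on the dimension disappears, and with it one factor of $\log d$ in the exponent. One potential suffices, and no outer loop is needed. The new ingredient that makes this possible is a \emph{restoring vote}, explained in Section~\ref{sec:construction}.

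The polynomial-time algorithm gives a stronger bound than ours, and so it also implies Theorem~\ref{thm:main}, but its proof has considerably more parts. It runs a market of exponentially many experts, passes their wealth between recursive calls, and accounts for failed calls by averaging over pivots. To be efficient, it must also store the market implicitly and solve a convex program in every round (see~\cite[Section~3.3.1]{LXF26} for a compact complete account). We use none of these tools.

\paragraph{Applications.}
For simple stochastic games and the other problems listed in~\cite[Section~1]{SF26}, both $d$ and $\log(1/(\gamma\eps))$ are polynomial in the input length $n$. Theorem~\ref{thm:main} thus gives an elementary route to time $\exp(O(\log^2 n))$ for them.

\section{Further Related Work}

The closest work is the procedure $\Amplify$ of~\cite[Section~6]{SF26}, and we keep its name. We take from it the plan of the recursion: a walk guided by cheap calls, one expensive call at half the scale, and a boosting step. We also take the idea of a contract conditional on a hidden weight, the device of examining the last heavy step of the walk, and the shape of the cost recurrence. No result of that paper is used without proof. The weights are those of boosting~\cite{FS97}. The pattern of one expensive call among many cheap ones also appears in Parys's algorithm for parity games~\cite{Par19}.

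That the signs of $f(x)-x$ are reliable in the coordinates of largest error is the starting point of~\cite{CLY24}. OpenAI's search~\cite{Ope26a}, which we know through~\cite{Fea26,LXF26,Com26}, also works directly with these signs. Its analysis boosts a single hidden distribution on signed coordinates, and its base case takes a median where ours takes a majority. Comin~\cite{Com26} lowers the exponent of that search and reports further improvements by Hajiaghayi and Mittal. We have not seen the latter work, and the comparison above does not cover it. Bounds of the form $\exp(O(\log^2 n))$ for explicitly given mean-payoff games were obtained earlier in~\cite{Ope26b}.

\section{Preliminaries and Notation}

We extend $f$ to $\R^d$ by first clipping its argument to $[0,1]^d$. Clipping does not increase distances, so the gap and the fixed point are unchanged. Write $R(x)=\norm{x^*-x}$. Since $R(f(x))\le(1-\gamma)R(x)$, the triangle inequality gives
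\begin{equation}\label{eq:residual}
  \gamma R(x)\le\norm{f(x)-x}\le2R(x).
\end{equation}

A \emph{face} is one of the $2d$ pairs $j=(i,a)$ with $i\in\{1,\dots,d\}$ and $a\in\{-1,+1\}$. For $v\in\R^d$ we write $v_j=av_i$, so that $\norm{v}=\max_jv_j$. The vector $\sgn(v)\in\{-1,+1\}^d$ holds the signs of the coordinates of $v$, with zeros mapped to $+1$. Thus $v_j>0$ implies $\sgn(v)_j=+1$ for every face $j$. Throughout,
\[
  \delta=\gamma^2\eps/4,\qquad K=12\lceil\log(2d)\rceil.
\]

\section{Algorithm Overview}

\subsection{Labelings}

The \emph{depth} of a face $j$ at a point $x$ measures how far its error is from being the largest. The faces of small depth form a \emph{band}:
\[
  D_j(x)=R(x)-(x^*-x)_j\ge0,\qquad B(x,r)=\{j:D_j(x)<r\}.
\]
Moving $x$ by a distance $r$ changes $R$ by at most $r$ and each depth by at most $2r$. The algorithm never sees these quantities.

\begin{definition}
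A \emph{labeling} is a vector $s\in\{-1,+1\}^d$. It is \emph{$\lambda$-accurate at $x$} if $s_j=+1$ for every face $j\in B(x,2\lambda)$.
\end{definition}

\begin{lemma}\label{lem:step}
If $s$ is $\lambda$-accurate at $x$, then the step from $x$ to $x+\lambda s$ decreases $R$ by at least $\lambda$ and increases no depth.
\end{lemma}

\begin{proof}
The error $(x^*-x)_j$ falls by $\lambda$ if $j\in B(x,2\lambda)$. Any other error starts at most at $R(x)-2\lambda$ and rises by at most $\lambda$. So $R$ falls by at least $\lambda$, while no error falls by more than $\lambda$.
\end{proof}

\begin{remark}\label{rem:center}
No labeling is $1$-accurate at the center $q=(\frac12,\dots,\frac12)$. Indeed, all depths at $q$ are at most $1$, and a labeling takes opposite values on opposite faces.
\end{remark}

\subsection{Overview of the Construction}\label{sec:construction}

We build a procedure $\Amplify(x,\lambda,V)$ that either halts the whole computation with an $\eps$-near fixed point or tries to return a $\lambda$-accurate labeling at $x$. Its third argument is a list of labelings, called \emph{votes}. With no votes it is always reliable. Each additional vote makes it cheaper, but it is then reliable only if the votes are good enough on the faces of small depth. The algorithm is the single call
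\[
  \Solve(f,\eps)=\Amplify(q,1,\emptyset).
\]
By Remark~\ref{rem:center} this call has no accurate labeling to return, so it must halt.

To label $x$, the procedure walks from $x$ in small steps, each chosen by a cheaper call. If all these calls are reliable, the walk ends much closer to $x^*$, and its displacement gives the labels. If one is not, then most of the boosting weight lies on faces of very small depth. One call at half the scale labels those faces, and its answer is a good vote for another attempt.

The danger is that unreliable calls could lead the walk far away from $x^*$. We prevent this by giving each call, as its extra vote, \emph{the direction back to $x$}. Once the walk has drifted, this restoring vote is right on all faces of small depth, so the next call is reliable and the drift stops.

\section{Constructing Thin Labelings}

At the scale $\delta$, one evaluation of $f$ is enough.

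\begin{lemma}\label{lem:thin}
If $\norm{f(x)-x}\le\gamma\eps$, then $f(x)\in[0,1]^d$ is an $\eps$-near fixed point. Otherwise $\sgn(f(x)-x)$ is $\delta$-accurate at $x$.
\end{lemma}

\begin{proof}
In the first case $R(f(x))\le R(x)\le\eps$ by~\eqref{eq:residual}. In the second case~\eqref{eq:residual} gives $\gamma R(x)>\gamma^2\eps/2=2\delta$. Hence every $j\in B(x,2\delta)$ satisfies
\[
  (f(x)-x)_j=(x^*-x)_j-(x^*-f(x))_j>R(x)-2\delta-(1-\gamma)R(x)>0.\qedhere
\]
\end{proof}

\section{Amplifying Thin Labelings}

\subsection{Algorithm}

Algorithm~\ref{alg:amplify} gives the procedure; $V\circ s$ denotes the list $V$ with $s$ appended. Each recursive call either halves $\lambda$ or adds a vote without increasing $\lambda$, so the recursion is finite.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Amplify(x,\lambda,V)$}\label{alg:amplify}
\KwIn{A point $x\in\R^d$, a scale $0<\lambda\le1$, and a list $V$ of at most $K$ labelings.}
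\KwOut{A labeling, unless the whole computation halts.}
\If{$\lambda\le\delta$}{
  \lIf{$\norm{f(x)-x}\le\gamma\eps$}{\textbf{halt} and output $f(x)$}
  \KwRet $\sgn(f(x)-x)$\;
}
\lIf{$|V|=K$}{\KwRet $\sgn\bigl(\sum_{v\in V}v\bigr)$}
$y\gets x$,\quad $\mu\gets\lambda/32$\;
\For{$t=1,\dots,160$}{
  $y\gets y+\mu\cdot\Amplify(y,\mu,V\circ\sgn(x-y))$\tcp*[r]{Step I: walk}
}
$s\gets\Amplify(y,\lambda/2,V)$\tcp*[r]{Step II: obtain a vote}
$s'\gets\Amplify(x,\lambda,V\circ s)$\tcp*[r]{Step III: try again}
\KwRet $\sgn(y-x+3\lambda s')$\;
\end{algorithm}

\subsection{Correctness}

For the analysis, give each face a weight $w_V(j)$ as follows. Start from $1/(2d)$. For each vote $v\in V$, multiply by $3/4$ if $v_j=+1$ and by $3/2$ if $v_j=-1$. The weight of a set of faces is the sum of the weights of its members. Call $\Amplify(x,\lambda,V)$ \emph{light} if
\[
  w_V\bigl(B(x,20\lambda)\bigr)\le1,
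\]
and \emph{heavy} otherwise. A call with no votes is light.

\begin{contract}\label{contract}
If a light call $\Amplify(x,\lambda,V)$ returns a labeling, that labeling is $\lambda$-accurate at~$x$.
\end{contract}

\begin{theorem}\label{thm:amplify}
Every call satisfies Contract~\ref{contract}.
\end{theorem}

\begin{proof}
We use induction on the height of the recursion tree. Consider a light call that returns, and let $A=B(x,20\lambda)$, so that $w_V(A)\le1$.

\medskip\noindent\textbf{Base cases.}
If $\lambda\le\delta$, Lemma~\ref{lem:thin} applies. Otherwise, if $|V|=K$, a face $j$ that receives the label $-1$ has $v_j=-1$ for at least half of the votes. Since $(9/8)^6>2$,
\[
  w_V(j)\ge\frac1{2d}\left(\frac34\cdot\frac32\right)^{K/2}>1.
\]
So $j\notin A$, and the labeling is accurate.

\medskip\noindent\textbf{The recursive case.}
From now on $y$ denotes the end of the walk. Every point $p$ of the walk is within $160\mu=5\lambda$ of $x$, so
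\begin{equation}\label{eq:bands}
  B(p,10\lambda)\subseteq A.
\end{equation}
Taking $p=y$ shows that the call in Step~II is light. By induction, $s$ equals $+1$ on $B(y,\lambda)$.

Fix a face $j\in B(x,2\lambda)$. We must show that $(y-x)_j+3\lambda s'_j>0$. Note that
\begin{equation}\label{eq:displacement}
  (y-x)_j=(x^*-x)_j-(x^*-y)_j>R(x)-R(y)-2\lambda.
\end{equation}

\medskip\noindent\textbf{Case 1: all calls in Step I are light.}
By induction and Lemma~\ref{lem:step}, $R(y)\le R(x)-5\lambda$. Then~\eqref{eq:displacement} gives $(y-x)_j>3\lambda$, which suffices whatever $s'_j$ is.

\medskip\noindent\textbf{Case 2: some call in Step I is heavy.}
Let the last such call be made at the point $p$, with restoring vote $u=\sgn(x-p)$, and let $G=B(p,20\mu)$. By~\eqref{eq:bands} we have $G\subseteq A$, and so
\[
  w_{V\circ u}(G)>1\ge w_V(G).
\]
This has two consequences. First, $w_V(G)>2/3$, because one vote multiplies a weight by at most $3/2$. Second, some face $k\in G$ gained weight, so $u_k=-1$ and $(x-p)_k\le0$. Therefore
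\[
  R(p)<(x^*-p)_k+20\mu\le(x^*-x)_k+20\mu\le R(x)+20\mu.
\]
The step from $p$ increases $R$ by at most $\mu$ and each depth by at most $2\mu$. All later steps come from light calls, so by induction and Lemma~\ref{lem:step} they increase neither. As $22\mu<\lambda$, we obtain
\[
  R(y)<R(x)+\lambda\qquad\text{and}\qquad G\subseteq B(y,\lambda).
\]
The inequality and~\eqref{eq:displacement} give $(y-x)_j>-3\lambda$. The inclusion shows that $s$ equals $+1$ on $G$, whence
\[
  w_{V\circ s}(A)\le\tfrac34\,w_V(G)+\tfrac32\bigl(1-w_V(G)\bigr)=\tfrac32-\tfrac34\,w_V(G)<1.
\]
So the call in Step~III is light, and $s'_j=+1$ by induction. Thus $(y-x)_j+3\lambda s'_j>0$.
\end{proof}

\subsection{Complexity of $\Solve$}

\begin{lemma}\label{lem:cost}
Let $H=\lceil\log(1/\delta)\rceil$. The recursion tree of a call with $K-m$ votes contains at most $(162(H+1))^m$ calls.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ there are no recursive calls. For $m\ge1$, follow the chain formed by the call, its child in Step~II, that child's child in Step~II, and so on. The scale halves each time, so the chain has at most $H+1$ members. Each member has at most $161$ other children, and each of these has one more vote. The total is at most
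\[
  (H+1)\Bigl(1+161\,(162(H+1))^{m-1}\Bigr)\le(162(H+1))^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The call $\Amplify(q,1,\emptyset)$ is light. By Theorem~\ref{thm:amplify} and Remark~\ref{rem:center}, it cannot return a labeling. Since the recursion is finite, the computation halts, and by Lemma~\ref{lem:thin} its output is an $\eps$-near fixed point.

Let $\ell=\log(1/(\gamma\eps))\ge2$. Then $H+1\le2\ell+4\le4\ell$, so Lemma~\ref{lem:cost} bounds the number of calls by $(648\ell)^K\le\ell^{11K}$. The algorithm uses $V$ only through its length and its sum, so it need store only these. Apart from its recursive calls, each call then performs $O(d)$ arithmetic operations and evaluates $f$ at most once. Since $K\le36\log d$ and $d\le\ell^{\log d}$, the total is $\ell^{O(\log d)}$.
\end{proof}

\begin{thebibliography}{Ope26b}

\bibitem[Ban22]{Ban22}
S.~Banach.
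\newblock Sur les op\'erations dans les ensembles abstraits et leur application aux \'equations int\'egrales.
\newblock \emph{Fundamenta Mathematicae}, 3:133--181, 1922.

\bibitem[CLY24]{CLY24}
X.~Chen, Y.~Li, and M.~Yannakakis.
\newblock Computing a fixed point of contraction maps in polynomial queries.
\newblock In \emph{Proceedings of STOC}, 2024.

\bibitem[Com26]{Com26}
C.~Comin.
\newblock Explicit strongly polynomial bounds for mean-payoff and parity games.
\newblock arXiv:2612.09645, 2026.

\bibitem[Con92]{Con92}
A.~Condon.
\newblock The complexity of stochastic games.
\newblock \emph{Information and Computation}, 96(2):203--224, 1992.

\bibitem[Fea26]{Fea26}
J.~Fearnley.
\newblock How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time.
\newblock arXiv:2612.02217, 2026.

\bibitem[FH26]{FH26}
A.~Feodorov and S.~Haslebacher.
\newblock Faster approximate fixed points of $\ell_\infty$-contractions.
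\newblock arXiv:2604.01006, 2026.

\bibitem[FS97]{FS97}
Y.~Freund and R.~E. Schapire.
\newblock A decision-theoretic generalization of on-line learning and an application to boosting.
\newblock \emph{Journal of Computer and System Sciences}, 55(1):119--139, 1997.

\bibitem[LXF26]{LXF26}
T.~Lu, H.~Xiao, and Q.~Fang.
\newblock A polynomial algorithm for stochastic mean-payoff games with a fixed number of random positions.
\newblock arXiv:2611.35463, 2026.

\bibitem[Ope26a]{Ope26a}
OpenAI.
\newblock Manuscript on strongly polynomial linear programming, Section~6, 2026.
\newblock Cited through \cite{Fea26,LXF26,Com26}.

\bibitem[Ope26b]{Ope26b}
OpenAI.
\newblock Turn-based stochastic mean-payoff games in deterministic quasipolynomial time.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Par19]{Par19}
P.~Parys.
\newblock Parity games: Zielonka's algorithm in quasi-polynomial time.
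\newblock In \emph{Proceedings of MFCS}, 2019.

\bibitem[SF26]{SF26}
A.~Soleymani and G.~Farina.
\newblock A quasipolynomial algorithm for $\ell_\infty$ contractions.
\newblock arXiv:2610.30122, 2026.

\bibitem[Sha53]{Sha53}
L.~S. Shapley.
\newblock Stochastic games.
\newblock \emph{Proceedings of the National Academy of Sciences}, 39(10):1095--1100, 1953.

\end{thebibliography}

\end{document}
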